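\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\V}{\mathcal V}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Coupled CTRWs with exclusion]{Coupled continuous time random walks with exclusion and their ultraslow phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

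\begin{abstract}
We consider a gas of continuous time random walks on $\Z^d$ interacting by exclusion, with infinite mean waiting times coupled to the jump lengths. We prove that a tagged particle has a phase transition at the percolation threshold of the vacant sites. When these are supercritical, the interaction only multiplies the mean square displacement by the diffusivity of the walk on the percolation cluster. When they are subcritical and $d\ge2$, the mean square displacement is of order $\log t$, whatever the coupling. For $d=1$ we prove the $\sqrt{\log t}$ law predicted in the physics literature, and we identify the scaling limit as a stochastic heat equation in logarithmic time.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is a gas of continuous time random walks (CTRWs) on $\Z^d$. In isolation, each particle would follow
\begin{equation}\label{eq:free}
t\mapsto Y_{A(t)},\qquad A(t)=\sum_{n\ge1:\,T_n\le t}J_n,
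\end{equation}
where $Y$ is a simple random walk, the waiting times $W_n=T_n-T_{n-1}$ are i.i.d.\ with tail index $\alpha\in(0,1)$, and the integers $J_n\ge1$ may depend on the waiting times in any way, subject to a moment condition. In the gas, sites are initially occupied independently with probability $\rho\in(0,1)$, and each particle has its own copy of $(T_n,J_n)_{n\ge1}$. At time $T_n$ it attempts $J_n$ successive nearest neighbour steps, and any step onto an occupied site is cancelled. Let $X_t$ be the position of a particle started at the origin, and let $p_c$ be the critical probability of site percolation on $\Z^d$. Our main result is that, as $t\to\infty$,
\begin{equation}\label{eq:main}
\E|X_t|^2\quad
\begin{cases}
\ \sim\ D(\rho)\,\E[A(t)], & d\ge2,\quad 1-\rho>p_c,\\[2pt]
\ \asymp\ \log t, & d\ge2,\quad 1-\rho<p_c,\\[2pt]
\ \sim\ \dfrac{1-\rho}{\rho^2}\sqrt{\dfrac{4\kappa_\alpha}{\pi}\log t}, & d=1.
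\end{cases}
\end{equation}
Here $D(\rho)>0$ is the diffusivity of a walk among frozen particles, and $\kappa_\alpha>0$ depends on $\alpha$ alone. For $d=1$ we also show that the displacements of all the particles, seen in the time $s=\log t$, rescale to the solution of
\begin{equation}\label{eq:SHE}
\partial_s\mathfrak h=\kappa_\alpha\,\partial_u^2\mathfrak h+\sigma\sqrt{2\kappa_\alpha}\,\dot{\mathcal W},\qquad \sigma^2=\frac{1-\rho}{\rho^2},
\end{equation}
where $\dot{\mathcal W}$ is space-time white noise.

The threshold in \eqref{eq:main} can be understood as follows. If $\lambda$ is close to $1$ and $t$ is large, most particles sleep through the whole interval $(t,\lambda t]$. Those that wake up typically make a very large number of attempts, in an almost frozen maze. If the maze percolates, they keep diffusing. Otherwise they are caged, and each multiplication of time by $\lambda$ is worth a single step.

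The free walks \eqref{eq:free} are well understood. For $J_n=1$ they rescale to the fractional-kinetic process. For $J_n\approx W_{n+1}$ they rescale to Brownian motion evaluated at the overshoot of a stable subordinator \cite{JKMS}. Herman, Johnston and Toniazzi \cite{HJT}, whose work is our starting point, showed that this process solves the space-time coupled equation
\begin{equation}\label{eq:CEE}
\big(\partial_t-\tfrac1{2d}\Delta\big)^\alpha u=0
\end{equation}
with data prescribed in the past. The choice $J_n\approx W_n$ gives the undershoot limits of \cite{BMS}, and a recent account of the theory is \cite{BT}. These equations describe one particle, but they are often used to model crowded media. By \eqref{eq:main}, the scale they predict survives a hard-core interaction when $\rho<1-p_c$. When $\rho>1-p_c$ no power law survives. In one dimension the coupling, which is what distinguishes \eqref{eq:CEE} from the time-fractional heat equation, leaves no trace in the limit.

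For $d=1$ and $J_n=1$ our dynamics is that of Sanders, Lomholt, Lizana, Fogelmark, Metzler and Ambj\"ornsson \cite{Sanders}. They predicted the order $\sqrt{\log t}$ from simulations and a scaling argument based on \cite{LLMA}. Other collision rules had led to the predictions $t^{\alpha/2}$ \cite{BS} and $\log^2t$ \cite{Flo}. With exponential waiting times there is no transition: the tagged particle is diffusive at every density if $d\ge2$ \cite{KV}, and it has variance of order $\sqrt t$ if $d=1$ \cite{Arratia}. A Markovian partial exclusion process among traps is shown in \cite{CFS} to retain the fractional-kinetic equation. The closest analogue of our transition concerns a single walk on dynamical percolation \cite{PSS,Gu}, where the environment is stationary, Markovian and unaffected by the walk. See also \cite{Weng} for a single walk on $\Z$ among resistances refreshed at heavy-tailed times.

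We know of no earlier proof of any line of \eqref{eq:main}, and of no earlier prediction of the transition. Our method is to condition on all the clocks, which leaves a time-inhomogeneous product of reversible Markov kernels. We adapt to such products the variance estimates of \cite{KV,DFGW}. The main difficulty is that a caged particle makes arbitrarily many attempts, in an arbitrary order relative to its neighbours. This is overcome in Lemmas \ref{lem:prod} and \ref{lem:Theta}. We do not obtain a limit law for $d\ge2$, the order of $\E|X_t|^2$ at $1-\rho=p_c$, or a closed formula for $\kappa_\alpha$.

Section \ref{sec:pre} contains our assumptions, the construction of the gas and three general inequalities. The three lines of \eqref{eq:main} are proved in Sections \ref{sec:mobile}, \ref{sec:slow} and \ref{sec:file}, as Theorems \ref{thm:mobile}, \ref{thm:slow} and \ref{thm:file}.

\section{Notation and the exclusion dynamics}\label{sec:pre}
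We write $\Lambda_r=[-r,r]^d\cap\Z^d$, $e_1,\dots,e_d$ for the standard basis, and $x_1$ for the first coordinate of $x$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2$. The constant $C$ may change from line to line, and it may depend on $d$, $\rho$ and the law of the clocks.

\subsection{The clocks}
A \emph{clock} is a random sequence $c=(T_n,J_n)_{n\ge1}$, which \emph{rings} at the times $T_n$. We set $T_0=0$ and define $A$ by \eqref{eq:free}. The following assumptions are in force throughout.
\begin{description}
\item[(H0)] The variables $W_n=T_n-T_{n-1}$ are positive and i.i.d., without atoms, and $\bar F(t)=\PP[W_1>t]$ is regularly varying at infinity with index $-\alpha$, where $\alpha\in(0,1)$.
\item[(H1)] The $J_n$ are positive integers, and $\E[A(t)^{2d}]<\infty$ for each $t$.
\end{description}

\begin{example}
Assumption (H1) holds for the uncoupled walk $J_n=1$, for the undershoot walk $J_n=\lceil W_n\rceil$, and for the overshoot walk $J_n=\lceil W_{n+1}\wedge T_n^2\rceil$. By the Borel--Cantelli lemma the last truncation affects finitely many $n$, so it does not alter the free scaling limit.
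\end{example}

Let $\mathsf N(t)$ be the number of rings in $(0,t]$, let $U(I)$ be the expected number of rings in $I$, and put $U(t)=U((0,t])$.

\begin{remark}\label{rmk:facts}
We use the following classical consequences of (H0), see \cite[Chapters 1 and 8]{BGT} and \cite{Bertoin}.
\begin{enumerate}[(i)]
\item For $\epsilon>0$ and $1\le u\le v$, the ratio $\bar F(v)/\bar F(u)$ lies between $C_\epsilon^{-1}(u/v)^{\alpha+\epsilon}$ and $C_\epsilon(u/v)^{\alpha-\epsilon}$. Also $\E[W_1\wedge u]\le Cu\bar F(u)$.
\item The product $U(t)\bar F(t)$ has a positive finite limit, and $\mathsf N(t)/U(t)$ converges in law to a strictly positive variable. Also $\|\mathsf N(t)\|_p\le C_pt$ for $t\ge1$.
\item (Stone's local limit theorem.) If $a_n=\inf\{u\ge1:\bar F(u)\le1/n\}$, then $\PP[T_n\in(u,u+1]]\le C/a_n$ for all $u$ and $n$.
\item Equip the closed subsets of $(0,\infty)$ with the Fell topology, which is compact and metrisable. As $t\to\infty$, the set $\{T_n/t\}_{n\ge1}$ converges in law to the closed range of an $\alpha$-stable subordinator. This range is perfect, unbounded and scale invariant in law. It a.s.\ avoids any given point, and it misses $[1,e]$ with positive probability.
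\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:ren}
There is $\beta>0$ such that, for $1\le h\le u\le v$,
\[
\PP[\text{a ring in }(u,u+h]]\le C(h/u)^\beta,\qquad \PP[\text{no ring in }(u,v]]\le C(u/v)^\beta.
\]
\end{lemma}
\begin{proof}
For the second bound we may assume $v\ge2u$, and then the probability is at most $(1+U(u))\bar F(v/2)$. For the first, put $w=\sqrt{uh}$ and $n=\lceil1/\bar F(w)\rceil$, so that $a_n\asymp w$. We have
\[
\PP[T_n>u]\le n\E[W_1\wedge u]/u\le C\bar F(u)/\bar F(w).
\]
By the strong Markov property and Karamata's theorem, the probability that $T_j\in(u,u+h]$ for some $j>n$ is at most
\[
\frac1{1+U(h)}\sum_{j>n}\PP[T_j\in(u,u+2h]]\le C\bar F(h)\sum_{j>n}\frac h{a_j}\le C\,\frac{h\bar F(h)}{w\bar F(w)}.
\]
Remark \ref{rmk:facts}-(i) gives both claims with $\beta=(\alpha\wedge(1-\alpha))/4$.
\end{proof}

\subsection{The gas}
A configuration $\omega$ assigns to each site either the symbol $\emptyset$ or the whole clock of the particle standing there. Let $\mu$ be the product measure under which a site is occupied with probability $\rho$, by a particle with an independent clock. Let $\mu_0$ be $\mu$ conditioned on $\omega(0)\ne\emptyset$, and let $\mu^c$ be $\mu$ conditioned on $\omega(0)=c$. Distinct particles a.s.\ never ring together, so clocks serve as labels. We write $\tau_x\omega=\omega(x+\cdot)$, and $\pi\omega=\omega\circ\pi^{-1}$ for a permutation $\pi$ of the sites. The transposition of $y$ and $z$ is $\pi_{yz}$.

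In an \emph{attempt}, a particle picks a uniform neighbouring site and moves there, with its clock, if that site is vacant. At time $T_n$ it makes a \emph{burst} of $J_n$ attempts. We denote by $\omega_t$ the configuration at time $t$, by $X_t$ the position of the \emph{tagged} particle started at $0$, and we put $\xi_t=\tau_{X_t}\omega_t$. Unless stated otherwise the initial law is $\mu_0$. Since the clocks are part of the state, $\omega_t$ and $\xi_t$ are time-inhomogeneous Markov processes. In the dynamics \emph{confined to} $\Lambda_L$, all moves that start or end outside $\Lambda_L$ are cancelled.

\begin{proposition}\label{prop:gas}
The dynamics is a.s.\ well defined, and it preserves $\mu$. Started from $\mu^c$, the process $\xi$ has law $\mu^c$ at all times, including between two attempts of a burst of the tagged particle. On a bounded time interval in which $c$ does not ring, the transition operator is the strong limit in $L^2(\mu^c)$ of the confined ones.
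\end{proposition}
\begin{proof}
We use the usual percolation construction. Start from $\mu$ at the beginning of a time interval $I$, and let $n_x$ be the number of attempts during $I$ of the particle at $x$. Join two particles with $n_x,n_y\ge1$ if $x+\Lambda_{n_x}$ meets $y+\Lambda_{n_y}$. The expected number of self-avoiding paths with $j$ vertices from a given site is at most $(C\E[n_0^{2d}])^j$. By (H0) and (H1), any bounded time interval splits into finitely many intervals $I$ with $C\E[n_0^{2d}]<1$. For such $I$ all components are finite, and each site lies in finitely many of the boxes. Each component evolves by itself. This defines the dynamics on $I$, and shows that it agrees locally with the confined dynamics for large $L$.

Given the configuration outside $\Lambda_L$ and the set of clocks inside, the arrangement of the particles in $\Lambda_L$ is uniform, and each attempt acts by a symmetric stochastic matrix. So the confined dynamics preserves $\mu$, hence so does the limit, and we can iterate over successive intervals. The same applies to $\mu^c$ between the rings of $c$. Finally, a step of the tagged particle in direction $e$ acts on $\xi$ by $\tau_e\pi_{0e}$. This is a $\mu^c$-preserving bijection from $\{\omega(e)=\emptyset\}$ onto $\{\omega(-e)=\emptyset\}$, whose inverse is the step in direction $-e$. So an attempt of the tagged particle is reversible for $\mu^c$.
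\end{proof}

\subsection{Three inequalities}
The first is a time-inhomogeneous form of the Kipnis--Varadhan variance bound.

\begin{lemma}\label{lem:var}
Let $(\zeta_k)_{k\le m}$ be a Markov chain, and let $Z_0,\dots,Z_{m-1}\in L^2$ be such that the law of $(Z_k,\zeta_{k+1})$ given the past depends only on $\zeta_k$. Put $\V_k(f)=\E\Var(f(\zeta_{k+1})\mid\zeta_k)$, and suppose that
\[
|\E[Z_kf(\zeta_{k+1})]|\le b_k\V_k(f)^{1/2}\quad\text{for all square-integrable }f.
\]
Then $\|\sum_kZ_k\|\le a+2b$, where $a^2=\sum_k\|Z_k\|^2$ and $b^2=\sum_kb_k^2$.
\end{lemma}
\begin{proof}
Let $Z=\sum_kZ_k$ and $f_k(\zeta_k)=\E[\sum_{j\ge k}Z_j\mid\zeta_k]$. The increments $Z_k+f_{k+1}(\zeta_{k+1})-f_k(\zeta_k)$ of the Doob martingale of $Z$ have norms $w_k$ with $\sum_kw_k^2\le\|Z\|^2$. Since $\V_k(f_{k+1})^{1/2}\le w_k+\|Z_k\|$,
\[
\|Z\|^2=a^2+2\sum_k\E[Z_kf_{k+1}(\zeta_{k+1})]\le a^2+2b(\|Z\|+a).
\]
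That is, $(\|Z\|-b)^2\le(a+b)^2$.
\end{proof}

The second quantifies the aperiodicity produced by cancelled attempts.

\begin{lemma}\label{lem:ray}
Let $K$ be the matrix of one attempt of a particle whose set of available sites is a finite $V\subset\Z^d$. Let $g(x)=\min\{j\ge1:x+je_1\notin V\}$. Then, for the counting measure on $V$,
\[
f(x)^2\le2d\,g(x)\,\langle f,(I+K)f\rangle,\qquad x\in V.
\]
\end{lemma}
\begin{proof}
We have $\langle f,(I+K)f\rangle=\frac12\sum_{y,z}K(y,z)(f(y)+f(z))^2$. With $y_j=x+je_1$ and $g=g(x)$,
\[
|f(x)|\le\sum_{j=0}^{g-2}|f(y_j)+f(y_{j+1})|+|f(y_{g-1})|.
\]
As $K(y_{g-1},y_{g-1})\ge1/(2d)$, the Cauchy--Schwarz inequality gives the claim.
\end{proof}

The third says that a product of symmetric Markov kernels cannot move a function far without dissipating energy, however many factors it has. Estimates of this kind for products of projections appear in \cite{KKM,GT}.

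\begin{lemma}\label{lem:prod}
Let $K_1,\dots,K_m$ be symmetric stochastic matrices on a finite set with the uniform measure. Suppose that the sequence can be cut into $\ell$ consecutive groups, such that the matrices of each group are block diagonal for a common partition into sets of at most $M$ points. Let $f_j=K_jf_{j-1}$ and $\delta^2=\sum_j\langle f_{j-1},(I-K_j)f_{j-1}\rangle$. Then
\[
\|f_j-f_i\|^2\le64\,\ell M^3\delta^2\qquad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
By summing over blocks and applying Cauchy--Schwarz over groups, we may assume that $\ell=1$, $i=0$ and the set has $M$ points. We use the counting measure. Since $(I-K_j)^2\le2(I-K_j)$, we have $\sum_j\|f_j-f_{j-1}\|^2\le2\delta^2$.

Let $E$ be the set of values of $f_0$. Joining arcs of parabolas in each gap of $E$, we get a function $\Phi$ that vanishes on $E$, has a $1$-Lipschitz derivative, and satisfies $\Phi\ge\frac14\operatorname{dist}(\cdot,E)^2$. By symmetry of $K_j$,
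\[
|\langle\Phi'(f),(I-K_j)f\rangle|\le\langle f,(I-K_j)f\rangle .
\]
Taylor's formula, summed over the steps, therefore gives $\sum_x\Phi(f_j(x))\le2\delta^2$ for every $j$. So the sequence $j\mapsto f_j(x)$ stays within $3\delta$ of $E$, and its steps are at most $2\delta$. Its linear interpolation stays in one component of the closed $4\delta$-neighbourhood of $E$. Hence $|f_j(x)-f_0(x)|\le8M\delta$ for each $x$.
\end{proof}

\section{Mobile phase}\label{sec:mobile}
In this section we fix the clock $c$ of the tagged particle and work in $L^2(\mu^c)$. Let $\zeta,\zeta'$ be the values of $\xi$ before and after an attempt of the tagged particle. Let $K$ be the corresponding operator, let $Z$ be the first coordinate of the displacement, and put $\phi(\zeta)=\E[Z\mid\zeta]$. By the proof of Proposition \ref{prop:gas}, $(\zeta,\zeta',Z)$ has the same law as $(\zeta',\zeta,-Z)$. So $K$ is self-adjoint, and
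\[
\E[Zf(\zeta')]=-\langle\phi,f\rangle=\tfrac12\E[Z(f(\zeta')-f(\zeta))].
\]
This gives $\langle\phi,f\rangle^2\le\langle f,(I-K)f\rangle$. Also $|\phi|$ is at most the probability that the attempt is cancelled, so that
\[
\langle\phi,f\rangle^2\le\tfrac12\E(f(\zeta)+f(\zeta'))^2=\langle f,(I+K)f\rangle.
\]
Hence the spectral measure $\nu$ of $\phi$ satisfies
\begin{equation}\label{eq:nu}
\int(1-z^2)^{-1}\,\nu(dz)\le1 .
\end{equation}

\begin{definition}
Freeze all the particles except the tagged one. We denote by $D(\rho)$ the limit of $n^{-1}$ times its mean square displacement after $n$ attempts.
\end{definition}

Increments at lag $k\ge1$ have covariance $-\langle\phi,K^{k-1}\phi\rangle$. So the limit exists, and
\[
D_1:=D(\rho)/d=\E Z^2-2\int(1-z)^{-1}\,\nu(dz),
\]
as in \cite{DFGW}. Completing the square, for every $f\in L^2(\mu^c)$ we get
\begin{equation}\label{eq:variational}
\E\Var(Z+f(\zeta')\mid\zeta)=\E Z^2-\|\phi\|^2-2\langle(I+K)\phi,f\rangle+\langle f,(I-K^2)f\rangle\ge D_1 .
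\end{equation}

\begin{remark}\label{rmk:D}
If $d\ge2$ and $1-\rho>p_c$, this walk, started on the infinite cluster, rescales to a non-degenerate Brownian motion \cite[Theorem 1.1]{PRS}. So $D(\rho)>0$ by Fatou's lemma. If the vacant sites do not percolate, then $D(\rho)=0$. Indeed, in \eqref{eq:variational} take for $f$ the first coordinate of the barycentre of the accessible cluster when it has at most $n$ sites, and $f=0$ otherwise. Then let $n\to\infty$.
\end{remark}

We next bound the effect of the other particles while the tagged one sleeps.

\begin{lemma}\label{lem:sleep}
Let $\chi$ be a function of the occupation variables in $\Lambda_n$. Let $I$ be a bounded interval in which $c$ does not ring, let $P$ be its transition operator, and let $Z_I$ be the increment of $\chi(\xi)$ over $I$. Then $\|Z_I\|^2\le C_\chi U(I)$, and
\[
\langle\chi,f-Pf\rangle^2\le C_\chi\,U(I)\,\big(\|f\|^2-\|Pf\|^2\big),\qquad f\in L^2(\mu^c).
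\]
\end{lemma}
\begin{proof}
The first bound follows from the second with $f=\chi$, because
\[
\|\chi\|^2-\|P\chi\|^2\le\|Z_I\|^2=2\langle\chi,\chi-P\chi\rangle.
\]
For the second, by Proposition \ref{prop:gas} we may confine the dynamics to $\Lambda_L$. Condition on the outside and on the set of clocks inside. Then $P$ is a finite product of bursts $K_i^J$, where $K_i$ is an attempt of particle $i$. So $\langle\chi,f-Pf\rangle$ is a telescoping sum of terms $\langle\chi,(I-K_i^J)f_j\rangle$, where the $f_j$ are the successive iterates of $f$.

In each term we may replace $\chi$ by $\chi_i$, defined as $\chi$ minus its value with particle $i$ deleted. This function is bounded, and it vanishes unless the position $x^i$ of that particle is in $\Lambda_n$. Since $(1-z^J)/(1+z^J)\le2/(1+z)$ on $(-1,1]$,
\[
\langle\chi_i,(I-K_i^J)f_j\rangle^2\le2\langle\chi_i,(I+K_i)^{-1}\chi_i\rangle\,\big(\|f_j\|^2-\|K_i^Jf_j\|^2\big).
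\]
Apply Lemma \ref{lem:ray} with the other particles fixed. It shows that the first factor is at most $C_\chi$ times the conditional mean of $\mathbf1_{\{x^i\in\Lambda_n\}}g(x^i)$, where $g(x)$ is the distance from $x$ to the next particle in direction $e_1$. The second factors telescope. Apply Cauchy--Schwarz over the bursts and over the conditioning. As $g(x)$ is independent of $\omega(x)$ and has mean at most $1/\rho$, the expected sum of the first factors is at most $C_\chi|\Lambda_n|U(I)$.
\end{proof}

\begin{theorem}\label{thm:mobile}
Assume (H0) and (H1), and let $d\ge1$, $\rho\in(0,1)$. Then $\E[|X_t|^2\mid c]\ge D(\rho)A(t)$ for all $t$, and as $t\to\infty$
\[
\frac{\E|X_t|^2}{\E[A(t)]}\to D(\rho),\qquad \frac{\E[|X_t|^2\mid c]}{A(t)}\to D(\rho)\quad\text{in probability}.
\]
The limit is positive if $d\ge2$ and $1-\rho>p_c$, and zero if the vacant sites do not percolate.
\end{theorem}
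\begin{proof}
The last claim is Remark \ref{rmk:D}. By symmetry it is enough to study $X_t\cdot e_1$. Given $c$, the process $\xi$ up to time $t$ is a Markov chain made of $A(t)$ attempts and $\mathsf N(t)+1$ sleeps. By \eqref{eq:variational}, each attempt contributes at least $D_1$ to the variance of the Doob martingale of $X_t\cdot e_1$. This proves the lower bound.

For the upper bound let $\chi=\sum_{j=0}^{n-1}K^j\phi$ and $Z^\chi=Z+\chi(\zeta')-\chi(\zeta)$. Then
\[
X_t\cdot e_1=\sum_{\text{attempts}}Z^\chi+\sum_{\text{sleeps }I}Z_I+\chi(\xi_0)-\chi(\xi_t).
\]
The variable $Z^\chi$ changes sign under time reversal, and its mean given $\zeta$ is $K^n\phi$. Hence
\begin{gather*}
\|Z^\chi\|^2=D_1+2\int\frac{z^{2n}}{1-z}\,\nu(dz),\\
\E[Z^\chi f(\zeta')]^2\le\int\frac{z^{2n}}{1-z^2}\,\nu(dz)\ \langle f,(I-K^2)f\rangle .
\end{gather*}
By \eqref{eq:nu} and Lemma \ref{lem:var}, the first sum has norm at most $(\sqrt{D_1}+\epsilon_n)\sqrt{A(t)}$, where $\epsilon_n\to0$.

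Fix $\epsilon\in(0,1)$. Call a sleep \emph{short} if it is not the last one and its length is at most $\epsilon t$. There are at most $1+1/\epsilon$ other sleeps. Let $\Sigma_t$ be the sum of $U(I)$ over the short sleeps. Lemmas \ref{lem:var} and \ref{lem:sleep} give
\begin{equation}\label{eq:up}
\E[(X_t\cdot e_1)^2\mid c]^{1/2}\le(\sqrt{D_1}+\epsilon_n)\sqrt{A(t)}+C_n\sqrt{\Sigma_t}+C_n/\epsilon .
\end{equation}
If $u$ lies in a short sleep, then $c$ rings in $(u,u+\epsilon t]$. By Lemma \ref{lem:ren}, for large $t$,
\[
\E\Sigma_t\le U(\sqrt\epsilon\,t)+C\epsilon^{\beta/2}U(t)\le C\epsilon^{\beta/2}U(t).
\]
Now use $A(t)\ge\mathsf N(t)$ and Remark \ref{rmk:facts}-(ii). Both limits follow from \eqref{eq:up} on letting $t\to\infty$, then $\epsilon\to0$, then $n\to\infty$.
\end{proof}

\section{Ultraslow phase}\label{sec:slow}
From now on $1-\rho<p_c$, which is automatic for $d=1$. By Lemma \ref{lem:ren} we can fix $\lambda\in(1,e]$ and $t_*\ge2$ such that
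\begin{equation}\label{eq:sub}
1-\rho+\rho\sup_{u\ge t_*}\PP[\text{a ring in }(u,\lambda u]]<p_c .
\end{equation}
For $d=1$ we take $\lambda=e$, as Remark \ref{rmk:facts}-(iv) allows. Let $t_0\in[t_*,\lambda t_*]$ and $t_k=\lambda^kt_0$. \emph{Step $k$} is the interval $(t_k,t_{k+1}]$. No constant below depends on $k$ or $t_0$.

\begin{definition}\label{def:B}
Fix a step. A particle is \emph{awake} if it rings during the step, and \emph{asleep} otherwise. A site is \emph{open} if it carries no sleeping particle. For an integer $r\ge0$, let $B$ be the connected component of the origin in the union of $\Lambda_r$ and the open sites.
\end{definition}

By \eqref{eq:sub} the open sites form a subcritical percolation, so the volume of a cluster has an exponential tail \cite{Grimmett}. In particular, the moments of $|B|$ grow at most polynomially in $r$. During the step the open clusters evolve independently. So the transition operator factorises as $P_k=\Pin\Pout$, where the two factors run the dynamics inside and outside $B$. Both preserve $\mu$, since they act by doubly stochastic matrices on the arrangements within clusters. As $B$ does not depend on the restriction of $\omega$ to $\Lambda_r$, the operator $\Pout$ commutes with the permutations of $\Lambda_r$.

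Let $\mathcal G$ be generated by the configuration outside $B$, the sleeping particles in $B$, and the set of clocks of the awake particles in $B$. Given $\mathcal G$, the arrangement of the latter on the open sites of $B$ is uniform. For a function $f$ of this arrangement put
\[
v(f)^2=\|f\|^2-\|\Pin f\|^2 .
\]
Let $\nabla_{i,e}f$ be the change in $f$ when the awake particle $i$ attempts a step in direction $e$. We define $\Theta$ as the least number in $[1,\infty]$ such that, for all $f$, $i$ and $e$,
\begin{equation}\label{eq:Theta}
\|f-\Pin f\|\le\Theta\,v(f),\qquad\|\nabla_{i,e}\Pin f\|\le\Theta\,v(f).
\end{equation}

\begin{lemma}\label{lem:Theta}
Under $\mu$, for every $p<\infty$ we have $\E[(|B|\Theta)^p]\le C_p(1+r)^{C_p}$.
\end{lemma}
\begin{proof}
Put $n=|B|$ and fix an integer $q\ge2$. Let $\ell$ be the least number of intervals into which the step can be cut so that at most $q$ particles of $B$ ring in each. Write $\Pin$ as a product of attempts. Lemma \ref{lem:prod} applies with $M=n^q$, so all the iterates $f_j$ of $f$ lie within $8\ell^{1/2}n^{3q/2}\delta$ of each other.

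By Lemma \ref{lem:ray} each attempt $K$ satisfies $I+K\ge(2dn^2)^{-1}$, and so $\delta^2\le2dn^2v(f)^2$. Each awake particle $i$ makes an attempt, and the iterate $f_j$ to which this attempt is applied satisfies $\|\nabla_{i,e}f_j\|^2\le4d\delta^2$. As $\nabla_{i,e}$ has norm at most $2$, we obtain $\Theta\le C\ell^{1/2}n^{2q}$.

It remains to bound $\ell$. Given $B$, the contents of its sites are independent, and each has density at most $(1-\rho)^{-1}$ with respect to its law under $\mu$. Cutting the step into $j$ equal parts, Lemma \ref{lem:ren} gives
\[
\PP[\ell>j\mid B]\le j\,(Cnj^{-\beta})^{q+1},\qquad 2\le j\le t_k .
\]
Also $\ell$ is at most one plus the number of rings in $B$, so $\E[\ell^{2p}\mid B]\le C_p(nt_k)^{2p}$. Use the first bound on $\{\ell\le t_k\}$, and Cauchy--Schwarz on the complement. For $\beta q\ge2p+1$ this gives $\E[\ell^p\mid B]\le C_pn^{C_p}$.
\end{proof}

We apply \eqref{eq:Theta} to functions of a configuration and of a particle in it, of the form
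\begin{equation}\label{eq:Psi}
\Psi(\omega,x)=\gamma x_1+f(\tau_x\omega),\qquad\omega(x)\ne\emptyset,
\end{equation}
with $\gamma\in\R$ and $f\in L^2(\mu_0)$. Transition operators act on $\Psi$ by following the particle at $x$. Let
\[
\V_k(\Psi)=\E_{\mu_0}\Var\big(\Psi(\omega_{t_{k+1}},X_{t_{k+1}})\mid\omega_{t_k},X_{t_k}\big).
\]
Let $\mathcal R(\omega)$ be the largest of the numbers
\[
|(P_k-\Pout)\Psi(\omega,x)|,\qquad|P_k\Psi(\pi\omega,\pi x)-P_k\Psi(\omega,x)|,
\]
where $x\in B$ is occupied and $\pi$ exchanges an awake particle of $B$ with an adjacent vacancy.

\begin{lemma}\label{lem:R}
Under $\mu$ we have $\|\mathcal R\|_{3/2}\le C(1+r)^C\,\V_k(\Psi)^{1/2}$.
\end{lemma}
\begin{proof}
Let $w(\tau_x\omega)$ be the variance of $\Psi$ at the end of the step, when the step starts from $(\omega,x)$. Then $\int w\,d\mu_0=\V_k(\Psi)$, so the sum
\[
\bar w=\sum_{x\text{ occupied}}(1+|x|_\infty)^{-d-1}w(\tau_x\omega)
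\]
has mean at most $C\V_k(\Psi)$. For a particle $i$ at $x^i\in B$, view $f^i=\Pout\Psi(\omega,x^i)$ as a function of the arrangement. Then $\Pin f^i=P_k\Psi(\omega,x^i)$. Averaging over the outside dynamics can only reduce a variance, so $v(f^i)^2\le\E[w(\tau_{x^i}\omega)\mid\mathcal G]$. Since $1+|x^i|_\infty\le|B|$, summing \eqref{eq:Theta} gives
\[
\E[\mathcal R^2\mid\mathcal G]\le C|B|^{d+2}\Theta^2\,\E[\bar w\mid\mathcal G].
\]
Conclude by Jensen's and H\"older's inequalities and Lemma \ref{lem:Theta}.
\end{proof}

\begin{theorem}\label{thm:slow}
Assume (H0) and (H1), and let $d\ge2$ and $1-p_c<\rho<1$. Then for all large $t$
\[
C^{-1}\log t\le\E|X_t|^2\le C\log t .
\]
\end{theorem}
\begin{proof}
Choose $t_0$ and $m\asymp\log t$ so that $t=t_m$.

\emph{Step 1) Upper bound.} Let $Z_k=(X_{t_{k+1}}-X_{t_k})\cdot e_1$, and take $r=0$ and $\gamma=0$ in \eqref{eq:Psi}. The variable $Z_k$ vanishes if the tagged particle is asleep, and $\|Z_k\|\le C$. Denote values at the end of the step by primes. By translation invariance we may average over the cluster of the origin, which gives
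\[
\rho\,\E_{\mu_0}[Z_kf(\xi_{t_{k+1}})]=\E_\mu\Big[\frac{\mathbf1_{\{0\text{ open}\}}}{|B|}\sum_{i\text{ in }B}(x_1^{i\prime}-x_1^i)\,\Psi(\omega',x^{i\prime})\Big].
\]
Given $\mathcal G$, the initial and final arrangements are both uniform. So the $i$-th term has conditional mean $\langle x^i_1,f^i-\Pin f^i\rangle$, with $f^i$ as in the last proof. By Lemma \ref{lem:R}, the right-hand side is at most $\E_\mu[|B|\mathcal R]\le C\V_k(f)^{1/2}$ in absolute value. Lemma \ref{lem:var} yields $\E|X_t-X_{t_0}|^2\le Cm$, and $|X_{t_0}|\le A(t_0)$.

\emph{Step 2) The effect of moving one particle.} Let $\Psi_k(\omega,x)$ be the expected first coordinate at time $t$ of the particle at $x$ at time $t_k$, given $\omega_{t_k}=\omega$. It has the form \eqref{eq:Psi} with $\gamma=1$. Moreover $\Psi_k=P_k\Psi_{k+1}$ and $\Psi_m=x_1$. With $\V_k=\V_k(\Psi_{k+1})$, orthogonality of martingale increments gives
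\begin{equation}\label{eq:sumV}
\sum_{k<m}\V_k\le\E|X_t|^2 .
\end{equation}
Fix $x,y,z\in\Lambda_r$ with $y,z$ adjacent, write $\pi=\pi_{yz}$, and let
\[
G_j(\omega)=|\Psi_j(\pi\omega,\pi x)-\Psi_j(\omega,x)|\,\mathbf1_{\{x,y\text{ occupied},\ z\text{ vacant}\}}.
\]
We claim that, under $\mu$,
\begin{equation}\label{eq:G}
\|G_k\|_{4/3}\le C(1+r)^C\Sigma_k,\qquad\Sigma_k:=\sum_{j=k}^{m-1}e^{-(j-k)/C}\,\V_j^{1/2}+e^{-(m-k)/C}.
\end{equation}
To prove this we wait until the particle at $y$ wakes up. Let $E_j$ be the event that it is asleep in steps $k,\dots,j-1$, and let $\mathcal R_j$ be the variable of Lemma \ref{lem:R} for $\Psi_{j+1}$ and step $j$. On $E_j\setminus E_{j+1}$ we have $G_j\le\mathcal R_j$. On $E_{j+1}$ we replace $P_j$ by $\Pout$, which commutes with $\pi$ and does not alter $\Lambda_r$. Altogether,
\[
G_j\mathbf1_{E_j}\le\Pout(G_{j+1}\mathbf1_{E_{j+1}})+(\mathcal R_j+\mathcal R_j\circ\pi)\mathbf1_{E_j}.
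\]
The operator $\Pout$ is a contraction of $L^{4/3}(\mu)$, and the last term has norm at most $2\|\mathcal R_j\|_{3/2}\,\mu(E_j)^{1/12}$. By Lemma \ref{lem:ren}, $\mu(E_j)\le C\lambda^{-\beta(j-k)}$. Iterating up to $j=m$, where $G_m\le1$, proves \eqref{eq:G}.

\emph{Step 3) Lower bound.} As in proofs that self-diffusion is positive for Markovian lattice gases \cite{Spohn}, we displace the tagged particle by a path of allowed moves. Let $\varpi$ be the cyclic permutation $0\to e_1\to e_1+e_2\to0$. It preserves $\mu$, so by \eqref{eq:Psi}
\begin{equation}\label{eq:cycle}
\int_{\{\omega(0)\ne\emptyset\}}\big(\Psi_k(\varpi\omega,e_1)-\Psi_k(\omega,0)\big)\,d\mu=\rho .
\end{equation}
Let $H_r$ be the event that $re_2$ is the first vacant site among $e_2,2e_2,\dots$, so that $\mu(H_r)\le\rho^{r-1}$. On $H_r$, move that vacancy down to $e_2$, then through $e_1+e_2$, $e_1$, $0$, $e_2$, and then back up to $re_2$. The product of these $2r+2$ transpositions is $\varpi$. Each of them either does nothing or moves a particle to an adjacent vacancy. So on $H_r$ the integrand in \eqref{eq:cycle} is bounded by a sum of $2r+2$ functions of type $G_k$, each composed with a fixed permutation. By H\"older's inequality and \eqref{eq:G},
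\[
\rho\le\sum_{r\ge1}C(1+r)^C\rho^{(r-1)/4}\,\Sigma_k\le C\Sigma_k .
\]
Square and sum over $k<m$. Young's inequality and \eqref{eq:sumV} give $m\le C\E|X_t|^2+C$.
\end{proof}

\section{Scaling limit for the single file}\label{sec:file}
In this section $d=1$ and $t_k=e^kt_0$, with $t_0$ fixed. Label the particles in increasing order, so that their positions are $X^i_t$, $i\in\Z$, with $X^0=X$. Let $\mathbf c=(c_i)$ be their clocks, and put
\[
h_i(k)=X^i_{t_k}-i/\rho,\qquad\eta_i(k)=X^{i+1}_{t_k}-X^i_{t_k}.
\]
By Proposition \ref{prop:gas}, for each $k$ the gaps $\eta_i(k)$ are i.i.d.\ geometric, with mean $1/\rho$ and variance $\sigma^2$, and they are independent of $\mathbf c$. Let $\mathcal F_k$ be generated by $\mathbf c$ and $h(0),\dots,h(k)$. From now on $\tau_j$ shifts the labels, and $\Delta u_i=u_{i+1}-2u_i+u_{i-1}$.

A \emph{block} of step $k$ is a maximal interval $b$ of awake labels. Let $\eta_b$ be the $|b|+1$ gaps adjacent to it, and let $L_b$ be their sum. Given $\mathbf c$, the vectors $\eta_b$ evolve independently during the step, with transition operators $P_b$ that preserve $L_b$. Let $\Theta_b$ be the constant \eqref{eq:Theta} of the block. By Lemma \ref{lem:Theta} with $r=0$, the variables $L_b$ and $\Theta_b$ of the block containing a given label have all moments bounded, uniformly in $k$.

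\begin{lemma}\label{lem:err}
Suppose that $w_i(k)$ vanishes if $i$ is asleep in step $k$. Suppose that for $i$ in a block $b$ it is a function of $\mathbf c$, $\eta_b(k)$ and $\eta_b(k+1)$, with $\E[w_i(k)\mid\mathbf c,L_b]=0$. Then
\[
\Big\|\sum_{k,i}w_i(k)\Big\|^2\le C\sum_{k,i}\|w_i(k)\|_4^2 .
\]
\end{lemma}
\begin{proof}
We may assume that the sum is finite. Condition on $\mathbf c$, and put $w_b=\sum_{i\in b}w_i(k)$ and $\bar w_b=\E[w_b\mid\mathcal F_k]$. The variables $w_b-\bar w_b$ are orthogonal over all blocks and steps. So it remains to apply Lemma \ref{lem:var} to the chain $\eta(k)$ and to $Z_k=\sum_b\bar w_b$, which satisfies $\|Z_k\|^2\le\sum_b\|w_b\|^2$.

For a function $f$ of the gaps let $f_b=\E[f\mid\eta_b]$. Then $\E[\bar w_bf(\eta(k+1))]=\langle\bar w_b,P_bf_b\rangle$. Under the uniform law for a fixed number of particles on a segment of $L$ sites, the variance of any $u$ is at most $CL^2\sum_y\|u\circ\pi_{y,y+1}-u\|^2$ \cite{Quastel}. By \eqref{eq:Theta}, the variance of $P_bf_b$ given $L_b$ is therefore at most $CL_b^3\Theta_b^2v(f_b)^2$. Since $\bar w_b$ is centred given $L_b$,
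\[
\E[Z_kf(\eta(k+1))]^2\le C\sum_b\E[L_b^3\Theta_b^2w_b^2]\ \sum_b\big(\|f_b\|^2-\|P_bf_b\|^2\big).
\]
The last sum is at most $\V_k(f)$, because the product of the $P_b$ is a contraction that preserves each subspace of the Hoeffding decomposition over blocks. Finally, average over $\mathbf c$, and use $w_b^2\le L_b\sum_{i\in b}w_i(k)^2$ and Cauchy--Schwarz.
\end{proof}

We now compare a late step with a linear dynamics. For a finite set $A$ of labels, let $\Pi_A$ be the stochastic matrix that replaces a sequence on $A$ by the linear interpolation of its values off $A$. It fixes affine sequences. On increments it acts by averaging, which is an orthogonal projection. It gives the mean positions after the particles of $A$ are resampled uniformly given the others, as in the model of \cite{KMP}.

If $i_1,\dots,i_n$ are the labels of the successive rings in a block of step $k$, we set on that block
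\[
Q(k)=\Pi_{\{i_1\}}\cdots\Pi_{\{i_n\}},\qquad\hat Q(k)=\Pi_{\{i_n\}}\cdots\Pi_{\{i_1\}}.
\]
The rows of sleeping labels are those of the identity. Since $\Pi_{\{i\}}^{\mathsf T}\Delta=\Delta\Pi_{\{i\}}$, we have
\begin{equation}\label{eq:inter}
\hat Q(k)^{\mathsf T}\Delta=\Delta Q(k).
\end{equation}
The error
\[
r(k)=\E[h(k+1)\mid\mathcal F_k]-\hat Q(k)h(k)
\]
satisfies $|r_i(k)|\le L_b$. It also satisfies the hypothesis of Lemma \ref{lem:err}, because the gaps of a block are exchangeable.

Let $R_i(k)$ be the set of ringing times of $c_i$ divided by $t_k$. Then $R(k+1)=\theta R(k)$, where $\theta$ is division by $e$. By Remark \ref{rmk:facts}-(iv), $R(k)$ converges in law to a sequence $R=(R_i)$ of independent stable ranges, whose law we call $\mathbb P$. For $R$, the label $i$ is called awake if $R_i$ meets $[1,e]$, and blocks are defined as before.

\begin{lemma}\label{lem:limit}
To each block $b$ of $R$ one can a.s.\ associate sets $A_1,\dots,A_l$ with union $b$, with the following property. In any coupling in which $R(k)\to R$ a.s., $b$ is a block of $R(k)$ for large $k$, and on $b$
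\[
Q(k)\to Q(R):=\Pi_{A_1}\cdots\Pi_{A_l},\qquad\hat Q(k)\to\Pi_{A_l}\cdots\Pi_{A_1}.
\]
Moreover, for each value of $L_b$, the operator $P_b$ converges to the successive uniform resampling of $A_1,\dots,A_l$. In particular $\|r_0(k)\|_4\to0$.
\end{lemma}
\begin{proof}
For $u\in[1,e]$ let $A(u)=\{i\in b:u\in R_i\}$. Almost surely no $R_i$ contains $1$ or $e$, which gives the claim on blocks. Each $u$ is the centre of an open interval that meets no $R_i$ with $i\in b\setminus A(u)$. From a minimal finite subcover we get a partition of $[1,e]$ into consecutive closed intervals $I_1,\dots,I_l$, and points $u_j\in I_j$, such that $A_j:=A(u_j)$ is the set of $i\in b$ for which $R_i$ meets $I_j$. The point $u_j$ is interior to $I_j$ whenever $A_j\neq\emptyset$. The cut points can be taken rational, so the choice can be made measurably.

If $A_j\ne\emptyset$, then $I_j$ contains infinitely many disjoint open intervals, each of which meets every $R_i$ with $i\in A_j$. For $|A_j|=1$ this holds because $R_i$ is perfect. For $|A_j|\ge2$, note that the points of $R_i$ isolated from the right are countable, so a.s.\ they lie in no other range. Hence all the $R_i$ with $i\in A_j$ accumulate at $u_j$ from the right. It follows that for large $k$ only the particles of $A_j$ ring in $t_kI_j$. Moreover, their rings can be cut into a number of \emph{rounds} that tends to infinity, where in each round all of them ring.

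Now consider a fixed finite family of symmetric stochastic matrices without the eigenvalue $-1$. Let $P$ be a product in which every member occurs, and let $f$ be orthogonal to their common fixed vectors. By Lemma \ref{lem:prod},
\[
\|f\|^2\le C\sum_K\langle f,(I-K)f\rangle\le C\delta^2\le C(\|f\|^2-\|Pf\|^2),
\]
with $C$ depending only on the family. So products with many rounds converge to the orthogonal projection on the common fixed vectors. Apply this to the $\Pi_{\{i\}}$, $i\in A_j$, acting on increments, and to the attempts of the particles of $A_j$, using Lemma \ref{lem:ray}. The limits are $\Pi_{A_j}$ and the uniform resampling of $A_j$. This proves the convergence statements. Thus $r_0(k)\to0$ in probability, and the moment bounds on $L_b$ give convergence in $L^4$.
\end{proof}

The matrices $Q(R),Q(\theta R),\dots$ define a martingale walk in a stationary environment, of the kind used in \cite{Biskup}. Its environment operator and local diffusivity are
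\[
\mathcal Q\chi(R)=\sum_jQ_{0j}(R)\,\chi(\tau_j\theta R),\qquad a(R)=\frac12\sum_jQ_{0j}(R)\,j^2 .
\]

\begin{lemma}\label{lem:corr}
There is $\kappa>0$, depending only on $\alpha$, such that for every $\epsilon>0$ some continuous function $\chi$ of finitely many $R_i$ satisfies
\[
\|a-\kappa+\mathcal Q\chi-\chi\|_{L^{16}(\mathbb P)}<\epsilon .
\]
\end{lemma}
\begin{proof}
Block sizes have exponential tails, so $\mathcal Q$ is bounded from $L^{32}$ to $L^{16}$. By density, it suffices to find $\chi\in L^\infty$.

We first show that a bounded $\psi$ with $\mathcal Q\psi=\psi$ is constant. Put $u_i=\psi(\tau_i\theta R)$ and $u_i'=\psi(\tau_iR)$, so that $u'=Q(R)u$. On each block, the sum of the squared increments of $u'$ is at most that of $u$. Both sequences are stationary and have the same law, so a.s.\ equality holds on every block. Hence every projection $\Pi_{A_j}$ fixes $u$. This gives $\psi\circ\theta=\psi$, and $\Delta u_i=0$ when $i$ is awake. Each $i$ is awake for some $\theta^nR$, so $\Delta u=0$ everywhere. As $u$ is bounded, it is constant in $i$, and $\psi$ is constant because the $R_i$ are i.i.d.

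Let $\varphi\in L^{16/15}$ annihilate $(\mathcal Q-I)L^\infty$, so that the signed measure $\varphi\mathbb P$ is invariant for $\mathcal Q$. Since $\mathcal Q$ is Markov, $\varphi^+\mathbb P$ and $\varphi^-\mathbb P$ are invariant too. Then $\mathcal Q^n\mathbf1_{\{\varphi>0\}}$ increases to a bounded solution of $\mathcal Q\psi=\psi$, which equals $1$ on $\{\varphi>0\}$ and $0$ on $\{\varphi<0\}$. So $\varphi$ cannot change sign. The annihilator is therefore either trivial or spanned by a probability density $\varphi$.

By the Hahn--Banach theorem, we can take $\kappa=1$ in the first case and $\kappa=\int a\varphi\,d\mathbb P$ in the second. It remains to see that this integral is positive. If $0$ is awake, then $a>0$, because the chain with matrices $\Pi_{A_1},\dots,\Pi_{A_l}$ is a martingale that leaves $0$. So if the integral vanished, $\varphi\mathbb P$ would be carried by $\{R_0\cap[1,e]=\emptyset\}$, where $\mathcal Q$ acts as $\theta$. By invariance it would be carried by $\{R_0\cap[1,\infty)=\emptyset\}$, which is a null set.
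\end{proof}

\begin{definition}
For $N\ge1$, $s\ge0$ and $u\in N^{-1}\Z$ let
\[
h^N(s,u)=N^{-1/2}\Big(X^{Nu}_{\exp(N^2s)}-Nu/\rho\Big),
\]
and interpolate linearly in $u$. Let $\mathfrak h$ be the mild solution of \eqref{eq:SHE}, started from $\sigma$ times an independent two-sided Brownian motion.
\end{definition}

\begin{theorem}\label{thm:file}
Assume (H0) and (H1), and let $d=1$, $\rho\in(0,1)$. There is $\kappa_\alpha>0$, depending only on $\alpha$, such that $h^N\to\mathfrak h$ as $N\to\infty$, in finite-dimensional distributions and with convergence of second moments. In particular,
\[
\E X_t^2\sim\frac{1-\rho}{\rho^2}\sqrt{\frac{4\kappa_\alpha}\pi\log t},
\]
and the finite-dimensional distributions of $s\mapsto(\log t)^{-1/4}X_{t^s}$ converge, as $t\to\infty$, to those of a fractional Brownian motion with Hurst index $1/4$.
\end{theorem}
\begin{proof}
Take $\kappa_\alpha=\kappa$ from Lemma \ref{lem:corr}. Displacements over a bounded number of steps are bounded in $L^2$. So in the definition of $h^N$ we may replace $\exp(N^2s)$ by $t_m$, where $m=\lfloor N^2s\rfloor$.

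\emph{Step 1) A perturbed test function} (in the sense of \cite{Evans}). Fix $s>0$, a Schwartz function $g$ and $\epsilon>0$, and take $\chi$ from Lemma \ref{lem:corr}. For $0\le s'\le s$ let
\[
G(s',\cdot)=e^{\kappa(s-s')\partial_u^2}g,\qquad H(s',u)=\frac12\int|u-u'|\,G(s',u')\,du',
\]
so that $\partial_u^2H=G$ and $\partial_{s'}H=-\kappa G$. Write $G_i(k)=G(k/N^2,i/N)$ and $\chi_i(k)=\chi(\tau_iR(k))$, and define
\begin{gather*}
\Xi_i(k)=N^2H(k/N^2,i/N)+G_i(k)\chi_i(k),\qquad\varphi(k)=\Delta\Xi(k),\\
\mathcal Y_k=N^{-3/2}\sum_i\varphi_i(k)h_i(k).
\end{gather*}
The first term of $\Xi$ contributes exactly $\int(Gh^N)(k/N^2,u)\,du$ to $\mathcal Y_k$. Summing by parts, the second contributes $O(1/N)$ in $L^2$. By \eqref{eq:inter},
\begin{equation}\label{eq:decomp}
N^{3/2}(\mathcal Y_{k+1}-\mathcal Y_k)=M_k+\sum_i\varphi_i(k+1)r_i(k)+\sum_iF_i(k)\Delta h_i(k),
\end{equation}
where
\begin{gather*}
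M_k=\sum_i\varphi_i(k+1)\big(h_i(k+1)-\E[h_i(k+1)\mid\mathcal F_k]\big),\\
F(k)=Q(k)\Xi(k+1)-\Xi(k).
\end{gather*}
Let $\gamma_i=(1+|i|/N)^{-2}$ and $a_i(k)=\frac12\sum_jQ_{ij}(k)(j-i)^2$. Since $Q(k)$ fixes affine sequences, Taylor's formula gives, with errors in every $L^p$,
\begin{align*}
\varphi_i(k+1)&=G_i(k)\big(1+\Delta\chi_i(k+1)\big)+O(\gamma_i/N),\\
F_i(k)&=G_i(k)\big(a_i(k)-\kappa+(Q(k)\chi(k+1))_i-\chi_i(k)\big)+O(\gamma_i/N).
\end{align*}
By Lemmas \ref{lem:limit} and \ref{lem:corr}, the last bracket has $L^{16}$ norm less than $\epsilon$ for large $k$. Hence
\begin{equation}\label{eq:F}
\limsup_{N\to\infty}N^{-3}\sum_{k<m}\sum_i\|F_i(k)\|_{16}^2\le C\epsilon^2,
\end{equation}
where $C$ may depend on $g$ and $s$, but not on $\epsilon$ or $\chi$.

\emph{Step 2) The error terms.} By Lemmas \ref{lem:err} and \ref{lem:limit}, the second term of \eqref{eq:decomp}, summed over $k<m$, is $o(N^{3/2})$ in $L^2$. For the third, we again wait until a particle wakes up. Let $z_i(k)$ indicate that $i$ is asleep in step $k$, and put
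\[
\tilde F_i(0)=F_i(0),\qquad\tilde F_i(k)=F_i(k)+z_i(k-1)\tilde F_i(k-1).
\]
Lemma \ref{lem:ren} gives $\|\tilde F_i(k)\|_8\le C\sum_{j\le k}e^{-(k-j)/C}\|F_i(j)\|_{16}$, and
\begin{multline*}
\sum_{k<m}F_i(k)\Delta h_i(k)=\sum_{k<m}\tilde F_i(k)\big(\Delta h_i(k)-z_i(k)\Delta h_i(k+1)\big)\\
+z_i(m-1)\tilde F_i(m-1)\Delta h_i(m).
\end{multline*}
The last term, summed over $i$, is $O(N^{1/2})$ in $L^2$. If $i$ is awake, the bracket equals $\eta_i(k)-\eta_{i-1}(k)$. If $i$ is asleep, it equals minus the sum of the displacements of particles $i-1$ and $i+1$ during the step. Each of these terms satisfies the hypothesis of Lemma \ref{lem:err}, with label $i$ or $i\pm1$, and $\tilde F$ depends only on $\mathbf c$. By that lemma, \eqref{eq:F} and Young's inequality,
\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}\Big\|\mathcal Y_m-\mathcal Y_0-N^{-3/2}\sum_{k<m}M_k\Big\|\le C\epsilon .
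\end{equation}

\emph{Step 3) The martingale.} Given $\mathcal F_k$, the blocks make independent centred contributions to $M_k$. So $\E M_k^4=O(N^2)$, and
\[
\E[M_k^2\mid\mathcal F_k]=\sum_iG_i(k)^2\,\Gamma_i(k)+O(1)\quad\text{in }L^1,
\]
where $\Gamma_i(k)=0$ if $i$ is asleep, and for $i$ in a block $b$
\[
\Gamma_i(k)=\frac1{|b|}\Var\Big(\sum_{j\in b}\big(1+\Delta\chi_j(k+1)\big)h_j(k+1)\Bigm|\mathcal F_k\Big).
\]
The sequence $\Gamma_i(k)$ is stationary in $i$. Up to an $L^2$ error exponentially small in $n$, it depends only on the clocks and gaps with labels within $n$ of $i$. So its covariances are summable, uniformly in $k$. By Lemma \ref{lem:limit}, $\E\Gamma_0(k)$ converges to a constant $\Gamma_\chi$, which does not depend on $g$ or $s$. Therefore
\[
N^{-3}\sum_{k<m}\E[M_k^2\mid\mathcal F_k]\to\Gamma_\chi\int_0^s\!\!\int G^2\quad\text{in }L^1,\qquad N^{-6}\sum_{k<m}\E M_k^4\to0 .
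\]
These are the hypotheses of the martingale central limit theorem \cite[Corollary 3.1]{HH}, which we apply conditionally on $\mathcal F_0$. It shows that $N^{-3/2}\sum_kM_k$ is asymptotically centred normal with variance $\Gamma_\chi\iint G^2$, and asymptotically independent of $\mathcal Y_0$. By the classical central limit theorem, $\mathcal Y_0$ converges in law to $\int G(0,u)\mathfrak h(0,u)\,du$. In both cases the second moments converge.

To identify $\Gamma_\chi$, take $g\ne0$ with $\int g=0$. Then $\mathcal Y_k$ depends on the positions only through the gaps, whose law is known. So $\E\mathcal Y_0^2\to V(0)$ and $\E\mathcal Y_m^2\to V(s)$, where
\[
V(s')=\sigma^2\int(\partial_uH(s',u))^2\,du,\qquad V(s)-V(0)=2\kappa\sigma^2\int_0^s\!\!\int G^2 .
\]
Comparing second moments in \eqref{eq:approx} shows that $\Gamma_\chi\to2\kappa\sigma^2$ as $\epsilon\to0$.

\emph{Step 4) Conclusion.} Letting $\epsilon\to0$ in \eqref{eq:approx}, we find that $\int g(u)h^N(s,u)\,du$ converges in law, with its second moment, to
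\[
\int G(0,u)\,\mathfrak h(0,u)\,du+\sigma\sqrt{2\kappa}\int_0^s\!\!\int G\,d\mathcal W=\int g(u)\,\mathfrak h(s,u)\,du .
\]
The argument is linear in $G$, extended by zero after time $s$. So it gives joint convergence for finitely many pairs $(s,g)$. Since the gaps are i.i.d.,
\[
\|h^N(s,u)-h^N(s,u')\|\le\sigma|u-u'|^{1/2}.
\]
We may therefore let $g$ approach a Dirac mass, uniformly in $N$. This proves the convergence of $h^N$.

Finally, the law of the spatial increments of $\mathfrak h(s,\cdot)$ does not depend on $s$, so the centred Gaussian process $\mathfrak h(\cdot,0)$ has stationary increments. The initial datum contributes $\sigma^2(2-\sqrt2)\sqrt{\kappa s/\pi}$ to the variance of $\mathfrak h(s,0)$, and the noise contributes $\sigma^2\sqrt{2\kappa s/\pi}$. The total is $\sigma^2\sqrt{4\kappa s/\pi}$. Taking $N^2=\log t$ gives the last two claims.
\end{proof}

\begin{remark}
The proof applies to every $\kappa>0$ with the property of Lemma \ref{lem:corr}, so this number is unique. In particular, the annihilator in the proof of that lemma is not trivial. Hence $\kappa_\alpha=\int a\varphi\,d\mathbb P$, where $\varphi$ is the invariant density of $\mathcal Q$.
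\end{remark}

\end{document}
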